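# The unification type of every problem in Łukasiewicz logic and its probability logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaminio and Ugolini proved that the probability logic FP(Ł,Ł) has nullary unification type by exhibiting one nullary problem. We determine the type of every problem, both in FP(Ł,Ł) and in Łukasiewicz logic Ł. Each problem has a computable finite list of polyhedra, its *cores*. If all cores are contractible, there is a minimal complete set of unifiers with one member per core. Otherwise the problem is nullary. Hence no problem is infinitary. We deduce that the existence of a most general unifier is undecidable, already for six atoms. We also show that the "internal" unification proposed by Flaminio and Ugolini has problems of all four types.

## 1. Introduction

### Definitions

Write $I=[0,1]$ and FP for FP(Ł,Ł). An *atom* is a formula $P\varphi$, where the *event* $\varphi$ is a formula of Ł. A *problem with $k$ atoms* is a finite set of equations
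$$t_j[P\varphi_1,\dots,P\varphi_k]=t'_j[P\varphi_1,\dots,P\varphi_k],$$
where $t_j,t'_j$ are MV-terms.

Following [FU], a *probabilistic substitution* sends each $P\varphi_i$ to a term in a list of atoms $P\psi_1,\dots,P\psi_n$, and preserves provable equivalences between terms in the $P\varphi_i$. We call $n$ its *width*. It is a *unifier* if it makes all the equations provable.

We write $\sigma\le\tau$, and call $\sigma$ an *instance* of $\tau$, if $\sigma$ is provably equal to $\delta\circ\tau$ for a probabilistic substitution $\delta$ from the atoms of $\tau$ to terms in the atoms of $\sigma$. For Ł, read "variable" for "atom" and use ordinary substitutions.

A set of unifiers is *complete* if every unifier is an instance of one of its members. A solvable problem is *unitary*, *finitary* or *infinitary* if it has a minimal complete set of size one, of finite size greater than one, or of infinite size, respectively. It is *nullary* if it has no minimal complete set.

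### Best previous results

- Marra and Spada [MS] proved that $x\vee\neg x\vee y\vee\neg y=\top$ is nullary in Ł, using the universal cover of the circle. They also proved that the one-variable fragment is finitary.
- Flaminio and Ugolini [FU] transferred this example to FP. This is the theorem we improve.
- Abbadini and Spada [AS] later proved that Ł remains nullary when restricted to any fixed number $n\ge2$ of variables.
- Jeřábek [J] and Cabrer [Ca1] described the possible images of unifiers. Cabrer and Metcalfe [CMe] showed that the coarser "exact" type of Ł is finitary.
- Cabrer [Ca2], completing work with Mundici [CMu], characterized the polyhedra of finitely generated projective MV-algebras. They are the contractible, strongly regular ones containing an integer point.

The last two items yield a sufficient condition for a finite complete set to exist. To my knowledge, no necessary and sufficient condition was known, nor whether infinitary problems exist, nor whether the type is computable. This account of the literature is from memory.

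### New results

The *coherent set* of a list of events $\mathcal E=(\varphi_1,\dots,\varphi_k)$ in $m$ variables is
$$C_{\mathcal E}=\operatorname{conv}\{(\varphi_1(a),\dots,\varphi_k(a)):a\in I^m\}.$$
The *solution polyhedron* of a problem is
$$S=\{x\in C_{\mathcal E}:t_j(x)=t'_j(x)\text{ for all }j\}.$$
For Ł, replace $C_{\mathcal E}$ by $I^k$.

Following [J], a rational polytope is *anchored* if its affine hull contains an integer point. Let $S^a$ be the union of all anchored polytopes contained in $S$. The **cores** of the problem are the connected components of $S^a$ that contain an integer point. They form a computable finite list of rational polyhedra (Lemma 3).

**Theorem A.** *Consider a problem in FP or Ł with $k$ atoms and cores $Q_1,\dots,Q_r$. Its unifiers split into nonempty upward directed sets $U_1,\dots,U_r$, and members of different sets are incomparable.*

1. *If $Q_i$ is contractible, then $U_i$ has a greatest element of width $k$.*
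2. *If $Q_i$ is not contractible, then for every $n$ some member of $U_i$ is not an instance of any unifier of width at most $n$. Moreover, $U_i$ has no maximal element and has a cofinal chain of order type $\omega$.*

*Consequently the problem is solvable if and only if $r\ge1$, and its type is as follows.*

| Cores | Type |
|---|---|
| exactly one, and it is contractible | unitary |
| $r\ge2$, all contractible | finitary, with $r$ maximal unifiers up to equivalence |
| at least one is not contractible | nullary |

*No problem is infinitary. A problem has a complete set of bounded width only if it has a finite complete set.*

For Ł, part 1 also follows from [J, Ca1, Ca2]; we give an independent proof. Part 2 and the resulting classification are new. The nullary examples of [MS] and [FU] are the single case $Q_1=\partial I^2$.

**Theorem B.** *In both FP and Ł, for each fixed $k\ge6$, the set of unitary problems with $k$ atoms is $\Sigma^0_1$-complete, and the set of nullary ones is $\Pi^0_1$-complete. For $k\le3$ the type is computable.*

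**Theorem C.** *For the internal probabilistic unification proposed in the concluding section of [FU], problems of all four types occur.*

The proof of Theorem A has two main steps. We first show that every null-homotopic integral piecewise linear map into a core factors through a unifier (§3). We then show that unifiers of bounded width cannot account for the whole loop space of a non-contractible core (§4).

## 2. Geometric translation

A *rational polyhedron* is a finite union of rational polytopes. A map on it is a *$\mathbb Z$-map* if the domain is a finite union of rational polytopes on each of which the map agrees with an affine map with integer coefficients. Such maps are closed under composition, restriction to rational subpolyhedra, and finite gluing. Images and preimages of rational polyhedra under them are rational polyhedra.

For a rational point $x$, let $\operatorname{den}(x)$ be the least common denominator of its coordinates. If $f$ is a $\mathbb Z$-map, then $\operatorname{den}(x)f(x)$ is an integer vector. In particular, $\mathbb Z$-maps preserve integer points.

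A rational triangulation is *regular* if, for each simplex, the vectors $\operatorname{den}(v)(v,1)$ given by its vertices extend to a basis of the integer lattice.

We use the following published facts. For (F1)–(F3) see [M]. For (F4) see [F] and [FU, §3].

- **(F1)** A rational polyhedron has a regular triangulation in which finitely many prescribed rational subpolyhedra are subcomplexes. Hence the triangulation can be taken arbitrarily fine, and such that given $\mathbb Z$-maps on subpolyhedra are affine on its simplices.
- **(F2)** Given a regular triangulation and points $y_v$ with $\operatorname{den}(v)y_v$ integral, the simplexwise affine map $v\mapsto y_v$ is a $\mathbb Z$-map.
- **(F3)** The $\mathbb Z$-maps $I^n\to I$ are exactly the MV-term functions. Every rational polyhedron in $I^n$ is $\chi^{-1}(1)$ for some term $\chi$.
- **(F4)** $C_{\mathcal E}$ is a rational polytope containing an integer point. FP proves $t[P\bar\varphi]\leftrightarrow t'[P\bar\varphi]$ if and only if $t=t'$ on $C_{\mathcal E}$.

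**Lemma 1.** *Let $A\subseteq X$ be rational polyhedra, $C\subseteq\mathbb R^k$ a rational polytope, and $f:A\to C$ a $\mathbb Z$-map. Suppose that $C$ meets $\frac1{\operatorname{den}(x)}\mathbb Z^k$ for every rational $x\in X\setminus A$. Then $f$ extends to a $\mathbb Z$-map $X\to C$.*

*Proof.* Take a regular triangulation of $X$ with $A$ as a subcomplex on whose simplices $f$ is affine. Send each vertex $v\in A$ to $f(v)$, and each other vertex $v$ to a point of $C\cap\frac1{\operatorname{den}(v)}\mathbb Z^k$. Apply (F2) and the convexity of $C$. ∎

The hypothesis is automatic if $C$ contains an integer point. Thus $\mathbb Z$-maps into cubes always extend. Also, a rational polytope in $I^n$ containing an integer point is a retract of $I^n$ by a $\mathbb Z$-map.

A *domain of width $n$* means a coherent set of $n$ events in the case of FP, and $I^n$ in the case of Ł. Since $C_{(x_1,\dots,x_n)}=I^n$, both cases satisfy:

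> **(D)** Every domain of width $n$ is a rational polytope in $I^n$ containing an integer point, and $I^n$ is such a domain.

The next lemma is the geometric form of the correspondence in [MS, FU].

**Lemma 2.** *Unifiers correspond to $\mathbb Z$-maps $u:D\to S$, where $D$ is a domain. Under this correspondence, $u\le g$ if and only if $u=g\circ h$ for a $\mathbb Z$-map $h$ between their domains.*

*Proof.* An assignment $P\varphi_i\mapsto s_i[P\bar\psi]$ defines a $\mathbb Z$-map $u=(s_1,\dots,s_k):C_{\bar\psi}\to I^k$. Every $\mathbb Z$-map $C_{\bar\psi}\to I^k$ arises this way, by Lemma 1 and (F3). By (F4), two assignments over $\bar\psi$ are provably equal exactly when their maps agree.

If the image of $u$ lies in $C_{\mathcal E}$, then the assignment preserves provable equivalences, by (F4). Conversely, choose $\chi$ with $\chi^{-1}(1)=C_{\mathcal E}$. Preservation of the provable equivalence $\chi[P\bar\varphi]\leftrightarrow\top$ forces the image into $C_{\mathcal E}$.

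By (F4) again, the assignment is a unifier exactly when the image lies in $S$. Applying the same description to $\delta$ gives the claim about $\le$. For Ł, use completeness with respect to $[0,1]$ in place of (F4). ∎

From now on, unifiers are regarded as maps.

**Lemma 3.** *For every rational triangulation of $S$, the set $S^a$ is the union of its anchored simplices. Hence the cores form a computable finite list. The image of each unifier lies in exactly one core.*

*Proof.* If a polytope is covered by finitely many subpolytopes, then those of full dimension already cover it, because their union is closed and dense.

So an anchored polytope $C\subseteq S$ is covered by the simplices $T$ with $\dim(T\cap C)=\dim C$. For these, $\operatorname{aff}T\supseteq\operatorname{aff}C$, so $T$ is anchored. This proves the first claim.

A triangulation of $S$ can be computed from the linear pieces of the terms and events. Testing whether a simplex is anchored amounts to solving a system of linear equations in integers. This proves the second claim.

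Let $u:D\to S$ be a unifier. Cover $D$ by rational subpolytopes of dimension $\dim D$ on which $u$ is integer affine. Each has affine hull $\operatorname{aff}D$, which contains an integer point, so its image is anchored. Thus $u(D)\subseteq S^a$. Finally, $u(D)$ is connected and contains an integer point. ∎

## 3. An extension theorem

Throughout §§3–4, $Q\subseteq I^k$ is a connected finite union of anchored polytopes $C_1,\dots,C_s$, and $q_0\in Q$ is an integer point. Every core has this form.

Fix a rational triangulation $K$ of $Q$ in which every simplex lies in some $C_i$. The point $q_0$ is a vertex of $K$, because it is an extreme point of $I^k$.

Call a $\mathbb Z$-map $A\to Q$ **cubical** if it is a composite of $\mathbb Z$-maps $A\to I^m\to Q$ for some $m$.

**Theorem 4.** *A $\mathbb Z$-map from a rational polyhedron to $Q$ is cubical if and only if it is null-homotopic.*

The case of the identity map of $Q$ is Cabrer's theorem [Ca2]. The use of simplicial collapses in this subject goes back to Cabrer and Mundici [CMu].

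The definition and Lemma 1 give three elementary properties.

- **(E1)** A cubical map precomposed with a $\mathbb Z$-map is cubical.
- **(E2)** A cubical map on $A$ extends to a $\mathbb Z$-map $X\to Q$ for every rational polyhedron $X\supseteq A$.
- **(E3)** If $X\subseteq I^m$ is a rational polytope containing an integer point, then every $\mathbb Z$-map $X\to Q$ is cubical.

### Convex pieces

**Lemma 5.** *Each inclusion $C_i\to Q$ is cubical.*

*Proof.* Order the $C_i$ so that $q_0\in C_1$ and each later polytope meets an earlier one. The case $i=1$ is (E3).

For the inductive step put $C=C_i$, and choose a rational point $q$ in the intersection of $C$ with an earlier polytope. The inclusion $\{q\}\to Q$ is cubical by (E1). Let $d=\operatorname{den}(q)$.

Write $\operatorname{aff}C=z+U$, with $z$ integral and $U$ a rational linear subspace. Every point of $\operatorname{aff}C$ is within $O(1/m)$ of the set $z+\frac1m(U\cap\mathbb Z^k)$. Since $C$ has nonempty relative interior, there is $M$ such that $C$ meets $\frac1m\mathbb Z^k$ for all $m\ge M$. Let $E$ be the finite set of rational points of $I^k\setminus C$ with denominator less than $M$.

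Cut $I^k$ into closed boxes by the hyperplanes
$$x_l=\frac{1+dj}{dN}\qquad(1\le l\le k,\ j\in\mathbb Z).$$
Let $X_1$ be the union of the boxes meeting $C$, and $X_2$ the union of the other boxes. The boxes have sides at most $1/N$, so we can choose the integer $N$ such that $X_1\cap E=\emptyset$.

The set $W=X_1\cap X_2$ is disjoint from $C$ and lies in the union of the cutting hyperplanes. Since $1+dj$ is coprime to $d$, every rational point of $W$ has denominator divisible by $d$. By (F1) and (F2), the constant map $W\to\{q\}$ is therefore a $\mathbb Z$-map.

By Lemma 1, the map that is the identity on $C$ and constantly $q$ on $W$ extends to a $\mathbb Z$-map $X_1\to C$. By (E1) and (E2), the map $W\to\{q\}\to Q$ extends to a $\mathbb Z$-map $X_2\to Q$. These two maps glue to a $\mathbb Z$-map $I^k\to Q$ extending the inclusion of $C$. ∎

### Collapses

Let $L$ be a finite abstract simplicial complex with vertices in $V$, and let $w_v$ $(v\in V)$ be positive integers. Put
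$$|L|_w=\Big\{x\in\mathbb R_{\ge0}^V:\ \sum_v w_vx_v=1,\ \operatorname{supp}x\in L\Big\}.$$
This is a geometric realization of $L$ with vertices $e_v/w_v$. For $T\in L$, write $|T|_w$ for the corresponding closed simplex.

**Lemma 6.** *Let $G\ne\emptyset$ and $T=G\cup\{p\}$, with $p\notin G$, be the only simplices of $L$ containing $G$. Put $L'=L\setminus\{G,T\}$. If a $\mathbb Z$-map $f:|L|_w\to Q$ is cubical on $|T|_w$ and on $|L'|_w$, then it is cubical.*

*Proof.* Let $X=\{x\in\mathbb R^V_{\ge0}:\sum_v w_vx_v\le1\}$. This polytope lies in $I^V$ and contains $0$. By (E3) and (E1), it suffices to extend $f$ to a $\mathbb Z$-map $X\to Q$.

Define two nonnegative $\mathbb Z$-maps on $X$:
$$t(x)=1-\sum_{v\in T}w_vx_v,\qquad m(x)=\min_{v\in G}x_v.$$
Choose positive integers $a,b$ with $a+\sum_{v\in G}w_v=bw_p$, and set
$$X_1=\{x\in X:t\le am\},\qquad X_2=\{x\in X:t\ge am\},\qquad W=X_1\cap X_2.$$
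Within $|L|_w$, the zero set of $t$ is $|T|_w$ and the zero set of $m$ is $|L'|_w$. These two sets cover $|L|_w$. Therefore
$$|L|_w\cap X_1=|T|_w,\qquad |L|_w\cap X_2=|L'|_w.$$

Define a $\mathbb Z$-map $\rho$ on $W$ by
$$\rho(x)_v=\begin{cases}x_v-m(x)&v\in G,\\ x_p+b\,m(x)&v=p,\\ 0&v\notin T.\end{cases}$$
Its coordinates are nonnegative, and
$$\sum_v w_v\rho(x)_v=1-t(x)+a\,m(x)=1.$$
The support of $\rho(x)$ lies in $T$ and omits a vertex of $G$. Hence $\rho(W)\subseteq|T|_w\cap|L'|_w$. On $W\cap|L|_w$ we have $t=m=0$, so $\rho$ is the identity there.

Extending $\rho$ by the identity thus gives $\mathbb Z$-maps
$$W\cup|T|_w\to|T|_w,\qquad W\cup|L'|_w\to|L'|_w.$$
Their composites with $f$ are cubical by (E1). By (E2), these composites extend over $X_1$ and $X_2$ respectively. Both extensions equal $f\rho$ on $W$, so they glue to the required extension of $f$. ∎

### Labellings

A *labelling* $(w,y)$ of $L$ assigns to each vertex a positive integer $w_v$ and a point $y_v\in Q$ such that:

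- $w_vy_v$ is integral;
- for each $T\in L$, the points $y_v$ $(v\in T)$ lie in a common simplex of $K$.

A labelling defines a $\mathbb Z$-map
$$f_{w,y}:|L|_w\to Q,\qquad x\mapsto\sum_v x_vw_vy_v,$$
which sends $e_v/w_v$ to $y_v$. By Lemma 5 and (E1), its restriction to each simplex is cubical.

Two labellings $(w,y)$ and $(w',y')$ are *contiguous* if, for each $T\in L$, all the points $y_v,y'_v$ $(v\in T)$ lie in a common simplex of $K$. No relation between $w$ and $w'$ is required.

**Lemma 7.** *If $(w,y)$ and $(w',y')$ are contiguous and $f_{w',y'}$ is cubical, then $f_{w,y}$ is cubical.*

*Proof.* Changing the labels one vertex at a time gives a sequence of contiguous labellings. So we may assume that the two labellings differ only at one vertex $v$.

Add a new vertex $v'$. Let $\widehat L$ consist of the subsets of $V\cup\{v'\}$ whose image under $v'\mapsto v$ belongs to $L$. Label $V$ by $(w,y)$ and label $v'$ by $(w'_v,y'_v)$. By contiguity, this is a labelling of $\widehat L$.

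The simplices of $\widehat L$ containing $v$ come in pairs $G,\ G\cup\{v'\}$, where $v\in G\in L$. Remove these pairs in order of decreasing size of $G$. Each removal has the form considered in Lemma 6. What remains is a copy of $L$ labelled by $(w',y')$, whose map is cubical.

Applying Lemma 6 to the removals in reverse order shows that the map of $\widehat L$ is cubical. So is its restriction $f_{w,y}$. ∎

### Proof of Theorem 4

A cubical map is null-homotopic because cubes are contractible.

Conversely, let $f:A\to Q$ be a null-homotopic $\mathbb Z$-map. Since $Q$ is path connected, there is a homotopy $H:A\times I\to Q$ from $f$ to the constant $q_0$.

The preimages under $H$ of the open vertex stars of $K$ cover $A\times I$. By (F1) and the Lebesgue number lemma, there are a regular triangulation $L$ of $A$ and an integer $N$ with these properties:

- $f$ maps each simplex of $L$ affinely into a simplex of $K$;
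- for each vertex $v$ of $L$ and each $1\le j\le N$, the set $H\big(\overline{\operatorname{St}}(v)\times[\frac{j-1}N,\frac jN]\big)$ lies in the open star of some vertex $y_v^j$ of $K$.

Put $y^0_v=f(v)$ and $y_v^{N+1}=q_0$. Put $w_v^0=\operatorname{den}(v)$, and $w_v^j=\operatorname{den}(y_v^j)$ for $j\ge1$.

Let $T\in L$ have barycentre $c$, and let $0\le j\le N$. We claim that the smallest simplex of $K$ containing $H(c,j/N)$ contains $y_v^j$ and $y_v^{j+1}$ for all vertices $v$ of $T$.

- For labels with superscript in $\{1,\dots,N\}$, this is the star condition.
- For $y^0_v$, it holds because $f(c)$ is a convex combination, with positive coefficients, of the points $f(v)$, which lie in one simplex.
- For $y^{N+1}_v$, it holds because $H(c,1)=q_0$.

Thus the $(w^j,y^j)$ are labellings, and consecutive ones are contiguous. The last defines the constant map with integer value $q_0$, which is cubical. By Lemma 7, $f_{w^0,y^0}$ is cubical.

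By (F2), the assignment $v\mapsto e_v/\operatorname{den}(v)$ defines a $\mathbb Z$-map $A\to|L|_{w^0}$. Its composite with $f_{w^0,y^0}$ is $f$. Hence $f$ is cubical. ∎

## 4. The loop space obstruction

Let $\Omega$ be the space of loops in $Q$ based at $q_0$. For a $\mathbb Z$-map $g:D\to Q$ on a domain, put $F_g=g^{-1}(q_0)$. Since $D$ is convex, there is a continuous map
$$\Gamma_g:F_g\times F_g\to\Omega,\qquad\Gamma_g(x,y)(t)=g\big((1-t)x+ty\big).$$

**Lemma 8.** *Let $B$ be a finite simplicial complex and $\alpha:B\to\Omega$ a continuous map. There is a $\mathbb Z$-map $u_\alpha$ from a cube to $Q$ with the following property. Whenever $g:D\to Q$ satisfies $u_\alpha\le g$, the map $\alpha$ is homotopic to $\Gamma_g\circ\beta$ for some continuous $\beta:B\to F_g\times F_g$ that sends the vertices of $B$ to integer points.*

*Proof.* Define $a:B\times I\to Q$ by $a(b,t)=\alpha(b)(t)$. Choose a simplicial approximation $\phi:L\to K$ to $a$, where $L$ subdivides the product cell structure of $B\times I$.

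For each point $z$, the point $\phi(z)$ lies in the smallest simplex of $K$ containing $a(z)$. Since $q_0$ is a vertex, the straight-line homotopy from $a$ to $\phi$ is constantly $q_0$ on $B\times\{0,1\}$. Thus $\alpha$ is homotopic to $b\mapsto\phi(b,\cdot)$.

Label $L$ by $y_v=\phi(v)$ and $w_v=\operatorname{den}(y_v)$. Let $\eta:B\times I\to|L|_w$ be the simplicial homeomorphism $v\mapsto e_v/w_v$. Then $f_{w,y}\eta=\phi$.

The map $\phi$ is null-homotopic, because $B\times I$ deforms onto $B\times\{0\}$, where $\phi$ is constant. So $f_{w,y}$ is null-homotopic. By Theorem 4, $f_{w,y}=u_\alpha h_0$ for $\mathbb Z$-maps $h_0$ and $u_\alpha$, with $u_\alpha$ defined on a cube.

Suppose that $u_\alpha=gh_1$ for a $\mathbb Z$-map $h_1$. Put $h=h_1h_0\eta$, so that $gh=\phi$, and define
$$\beta(b)=\big(h(b,0),h(b,1)\big)\in F_g\times F_g.$$
If $b$ is a vertex of $B$, then $(b,0)$ and $(b,1)$ are vertices of $L$ of weight $1$. Their images under $\eta$ are integer points, so $\beta(b)$ is an integer point.

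By the convexity of $D$, the map $h$ is homotopic, relative to $B\times\{0,1\}$, to
$$(b,t)\mapsto(1-t)h(b,0)+t\,h(b,1).$$
Composing this homotopy with $g$ gives $\alpha\simeq\Gamma_g\beta$. ∎

**Proposition 9.** *If $Q$ is not contractible, then for every $n$ there is a $\mathbb Z$-map $u$ from a cube to $Q$ such that no $g:D\to Q$ of width at most $n$ satisfies $u\le g$.*

*Proof.* If $g$ has width at most $n$, then $F_g\times F_g$ is a polyhedron of dimension at most $2n$ with at most $4^n$ integer points. We choose $\alpha$ so that the conclusion of Lemma 8 contradicts one of these two bounds, and take $u=u_\alpha$.

*Case 1: $\pi_1(Q)$ is infinite.* Let $B$ consist of $4^n+1$ points, and let $\alpha$ send them to distinct path components of $\Omega$. The map $\beta$ of Lemma 8 would inject $B$ into the integer points of $F_g\times F_g$, which is impossible.

*Case 2: $\pi_1(Q)$ is finite.* The universal cover $\widetilde Q$ is a finite complex. It is not contractible. Otherwise Euler characteristics would give $1=|\pi_1(Q)|\cdot\chi(Q)$, so $Q=\widetilde Q$ would be contractible.

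By the Hurewicz and Whitehead theorems and universal coefficients, $\widetilde Q$ has nonzero homology in some positive degree over some field $\mathbb F$. Let $p>0$ be the largest such degree for this field.

We recall Serre's argument [Se] that $H_j(\Omega\widetilde Q;\mathbb F)\ne0$ for arbitrarily large $j$. Suppose instead that there is a largest such degree $q$. In the spectral sequence of the path fibration over $\widetilde Q$, the term
$$E^2_{p,q}=H_p(\widetilde Q;\mathbb F)\otimes H_q(\Omega\widetilde Q;\mathbb F)$$
is nonzero. Differentials into it start beyond column $p$, and differentials out of it end above row $q$. It therefore survives, contradicting the contractibility of the path space.

The space $\Omega\widetilde Q$ is homeomorphic to the component of the constant loop in $\Omega$. So there is a nonzero class $\xi\in H_j(\Omega;\mathbb F)$ with $j>2n$. A singular cycle involves only finitely many simplices, so $\xi$ lies in the image of $\alpha_*$ for some map $\alpha:B\to\Omega$ from a finite simplicial complex.

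By Lemma 8, $\alpha_*$ would factor through $H_j(F_g\times F_g;\mathbb F)=0$. This contradicts $\xi\ne0$. ∎

## 5. Proof of Theorem A

Let $U_i$ be the set of unifiers with image in $Q_i$. By Lemma 3, these sets partition the unifiers. Each is nonempty, since it contains a constant map with integer value. If $u\le g$, then the image of $u$ lies in the image of $g$. Hence members of different sets are incomparable.

**Directedness.** Let $u_1:D_1\to Q_i$ and $u_2:D_2\to Q_i$ be unifiers. Together they define a $\mathbb Z$-map on the disjoint union
$$(D_1\times\{0\}\times\{0\})\ \cup\ (\{0\}\times D_2\times\{1\}).$$
This map is null-homotopic, because $D_1,D_2$ are convex and $Q_i$ is path connected. By Theorem 4 it factors through a $\mathbb Z$-map $g:I^m\to Q_i$. Then $g\in U_i$ and $u_1,u_2\le g$.

**Part 1.** If $Q_i$ is contractible, its identity map is cubical by Theorem 4. By (E2) it extends to a $\mathbb Z$-map $\rho_i:I^k\to Q_i$. This is a unifier of width $k$. Every $u\in U_i$ satisfies $u=\rho_iu$, so $u\le\rho_i$.

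**Part 2.** The first assertion is Proposition 9, since any unifier above a member of $U_i$ belongs to $U_i$.

Given $g\in U_i$, apply that assertion to the width of $g$ to find $u\in U_i$ with $u\not\le g$. A common upper bound of $u$ and $g$ is strictly above $g$. So $U_i$ has no maximal element.

The set $U_i$ is countable, say $U_i=\{g_1,g_2,\dots\}$. Put $c_1=g_1$, and choose $c_{j+1}$ above $g_{j+1}$ and strictly above $c_j$. This gives a cofinal chain of order type $\omega$.

**The types.** Every complete set meets every $U_i$, and every member of a minimal complete set is a maximal unifier. If all cores are contractible, then $\{\rho_1,\dots,\rho_r\}$ is a minimal complete set. Otherwise, part 2 excludes both minimal complete sets and complete sets of bounded width. ∎

### Examples

1. The problem $\bigvee_{i=1}^k(Px_i\vee\neg Px_i)=\top$ has the single core $\partial I^k$ when $k\ge2$, so it is nullary. For $k\ge3$ the core is simply connected, so covering spaces cannot detect this.
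2. The solution polyhedron $(\partial I^2\times I)\cup(I^2\times\{\frac12\})$ is contractible. Its only core is the tube $\partial I^2\times I$, so the problem is nullary.
3. The solution polyhedron $(\{0,1\}\times I)\cup(I\times\{0,\frac12\})$ is not contractible. Its only core is an arc, so the problem is unitary.

### Two complements

**One propositional variable suffices in FP.** After Lemma 2, we used only property (D) of domains. By Lemma 1 there is a $\mathbb Z$-map $I\to I^n$ passing through every vertex of $I^n$. Its coordinates are one-variable events with coherent set $I^n$.

Hence Theorem A, and Theorem B below, remain true when all events in problems and unifiers use one fixed propositional variable. In particular this fragment of FP is nullary, whereas the one-variable fragment of Ł is finitary [MS].

**Extra atoms in $\delta$ do not change the type.** One might allow $\delta$, in the definition of $\sigma\le\tau$, to use a longer list of events $\mathcal G$ than $\sigma$ does.

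Suppose that the atoms of $\sigma$ are $Px_1,\dots,Px_n$. The projection $C_{\mathcal G}\to I^n$ has the $\mathbb Z$-map section $a\mapsto(\gamma(a,0,\dots,0))_{\gamma\in\mathcal G}$. So for such $\sigma$ the two meanings of $\sigma\le\tau$ agree. Every unifier lies below such a $\sigma$, because domains are retracts of cubes. The two conventions therefore have the same complete sets.

## 6. Proof of Theorem B

### Upper bounds

A finite connected complex is contractible if and only if it is acyclic and its fundamental group is trivial. The first condition is decidable and the second is semidecidable. By Lemma 3 and Theorem A, being unitary is $\Sigma^0_1$ and being nullary is $\Pi^0_1$.

Let $k\le3$ and regard a core $Q$ as a subset of $\mathbb R^3$. If $Q$ is acyclic, its regular neighbourhood is an acyclic compact orientable 3-manifold. By Lefschetz duality, its boundary is a 2-sphere. By Alexander's PL Schoenflies theorem, the neighbourhood is a ball. Thus $Q$ is contractible exactly when it is acyclic, and the type is computable.

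### Hardness

**Step 1: acyclic 3-complexes.** This step is a standard construction, going back to Novikov and Kervaire.

By the Adian–Rabin construction [R], one can compute from a Turing machine $e$ a finite presentation $\langle x_i\mid r_j\rangle$ of a group $G=\Phi/R$, with $\Phi$ free, such that $G$ is trivial if and only if $e$ halts. We may assume that $G$ is perfect: compute its abelianization, and replace $G$ by $A_5$ if that is nontrivial.

The universal central extension $\widehat G=[\Phi,\Phi]/[\Phi,R]$ satisfies $H_1(\widehat G)=H_2(\widehat G)=0$ [Mi, §5]. It is trivial exactly when $G$ is.

To compute a presentation of $\widehat G$, find by search words $c_i\in[\Phi,\Phi]$ with $x_ic_i^{-1}\in R$. In $\Phi/[\Phi,R]$, the elements $x_ic_i^{-1}$ are central and map to a basis of the abelianization. They therefore generate a direct complement of the commutator subgroup. Hence
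$$\widehat G\cong\langle x_i\mid x_ic_i^{-1},\ [x_i,r_j]\rangle.$$

Let $Y$ be a triangulated presentation complex for this presentation. Then $H_1(Y)=0$ and $H_2(Y)$ is free abelian. Hopf's exact sequence
$$\pi_2(Y)\to H_2(Y)\to H_2(\widehat G)\to0$$
shows that every class in $H_2(Y)$ is spherical.

Find by search simplicial maps from triangulated 2-spheres representing a basis of $H_2(Y)$, and attach 3-cells along them. This computes a finite acyclic complex $Y_e$ of dimension at most 3 with fundamental group $\widehat G$. It is contractible if and only if $e$ halts.

**Step 2: realization as a core.** We use Stallings' theorem that every finite complex of dimension at most $d$, where $d\ge1$, is homotopy equivalent to a compact polyhedron in $\mathbb R^{2d}$ (see [DR]).

Apply it to $Y_e$ with $d=3$. Perturb the vertices of a triangulation of the resulting polyhedron to rational points. Then take a second derived neighbourhood in a rational triangulation of a large cube. We obtain a finite union $N$ of rational 6-simplices with $N\simeq Y_e$.

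Let $z\in N$ be a vertex of $\operatorname{conv}N$. The linear functionals that are nonnegative on $N-z$ form a cone with nonempty interior. Choose six independent rational ones, $\ell_1,\dots,\ell_6$. For small rational $\varepsilon>0$, the affine isomorphism
$$x\mapsto\varepsilon\big(\ell_1(x-z),\dots,\ell_6(x-z)\big)$$
sends $N$ onto a polyhedron $Q\subseteq I^6$ containing $0$.

Full-dimensional simplices are anchored, and $Q$ is connected. By (F3), there is therefore a term $\chi$ in six variables such that the problem $\chi=\top$ has exactly one core, and that core is homotopy equivalent to $Y_e$.

Such a term can be found effectively. Cores are computable, and homotopy equivalence of finite complexes is semidecidable, because simplicial approximation gives finite certificates for the maps and homotopies. A search through all terms and certificates therefore terminates.

By Theorem A, the problems $\chi=\top$ in Ł and $\chi[Px_1,\dots,Px_6]=\top$ in FP are unitary if $e$ halts, and nullary otherwise. For $k>6$, add dummy atoms $Px_7,\dots,Px_k$. This replaces the core by its product with $I^{k-6}$. ∎

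## 7. Proof of Theorem C

An *internal unifier* [FU, §7] is a Ł-substitution $\sigma$ of the variables occurring in the events such that FP proves
$$t_j[P(\sigma\varphi_1),\dots,P(\sigma\varphi_k)]\leftrightarrow t'_j[P(\sigma\varphi_1),\dots,P(\sigma\varphi_k)]$$
for all $j$. We order internal unifiers by the usual generality order on Ł-substitutions.

By (F4), the internal unifiers of $P\varphi=\top$ are exactly the Ł-unifiers of $\varphi=\top$. Taking $\varphi$ to be $x$, $\ x\vee\neg x$, and $x\vee\neg x\vee y\vee\neg y$ gives a unitary, a finitary and a nullary problem.

We show that the problem
$$(Px\wedge Py)\odot(Px\wedge Py)=\bot$$
is infinitary. By (F4), its internal unifiers are the $\mathbb Z$-maps $g:I^n\to I^2$ such that the rational polytope $\operatorname{conv}g(I^n)$ misses the open quadrant $O=(\frac12,\infty)^2$.

For rational $\lambda\in I$, put
$$C_\lambda=\{(a,b)\in I^2:\lambda a+(1-\lambda)b\le\tfrac12\}.$$
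This rational polytope contains $0$ and misses $O$. Lemma 1 gives a retraction $\rho_\lambda:I^2\to C_\lambda$, which is an internal unifier.

Let $g$ be any internal unifier, and separate $\operatorname{conv}g(I^n)$ from $O$ by a line. A linear functional bounded below on $O$ has nonnegative coefficients. So there is a real $\lambda\in I$ with $\lambda a+(1-\lambda)b\le\frac12$ on $\operatorname{conv}g(I^n)$.

The set of such $\lambda$ is cut out of $I$ by finitely many rational linear inequalities, one for each vertex of the polytope. It therefore contains a rational number. For that $\lambda$ we have $g=\rho_\lambda g$. Hence the $\rho_\lambda$ form a complete set.

If $\rho_\lambda\le\rho_\mu$, then $C_\lambda\subseteq C_\mu$. Near $(\frac12,\frac12)$, both sets are half-planes whose boundary passes through that point, so $\lambda=\mu$. Thus the $\rho_\lambda$ form an infinite minimal complete set. ∎

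## 8. What remains open

Theorem B does not settle whether the type is computable for four or five atoms. We also do not classify individual problems in the setting of [AS], where the order is restricted to unifiers of a fixed width.
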